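\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newcommand{\gmin}{g_{\min}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}

\title[Curves of least genus on products]{Curves of least genus on the product of a Jacobian and an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the least genus of a curve whose Jacobian surjects onto certain products of abelian varieties. It is $3g-2$ for the product of a very general Jacobian of dimension $g\geq 3$ and an elliptic curve, and $2g+2b-2$ for the product of two very general hyperelliptic Jacobians of dimensions $g,b\geq 2$. In particular, it is six for the product of two very general abelian surfaces.
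\end{abstract}

\maketitle

\section{Introduction}

In this note we bound from below the genus of a curve that generates the product of a fixed abelian variety and a Jacobian with many moduli (Theorem \ref{main}). We show that, for several families in every dimension, the bound is attained by fiber products over $\PP^1$. This determines the least genus of such a curve exactly. As a special case we obtain the value for a product of two very general abelian surfaces, one of the cases singled out in the problem list \cite[Section 5]{JS}.

We work over the complex numbers, and curves are smooth, projective and connected. For an abelian variety $A$, put
$$\gmin(A)=\min\{g(C)\;:\;\text{there is a surjective homomorphism } JC\to A\}.$$
This number is an isogeny invariant. It equals $\dim A$ exactly when $A$ is isogenous to a Jacobian, which is always the case if $\dim A\leq 3$. G. P. Pirola \cite{P} proved that $\gmin(A)>n(n-1)/2$ for a very general $A$ of dimension $n\geq 4$.

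Since $C$ must be connected, $\gmin$ need not be additive on products. Curves on a very general Jacobian $JY$ of dimension $g\geq 4$ were studied by F. Bardelli and Pirola \cite{BP} and by V. Marcucci \cite{Ma}, who showed that their geometric genus is either $g$ or at least $2g-2$. Together with the Hurwitz formula, this gives $\gmin(JY\times B)\geq 2g-2$ for every $B\neq 0$. R. Lazarsfeld and O. Martin \cite{LM} studied the related problem for curves that dominate two very general curves, where fiber products of pencils also give the upper bound. The additional difficulty in our problem is that a curve on $JY\times B$ need not map to $Y$.

\vspace{0.5cm}

We now give the precise statement. The abelian variety $B$ is arbitrary and is fixed first. ``Very general'' means outside a countable union of proper closed subsets, which may depend on $B$.

\begin{theorem}\label{main}
Let $g\geq 2$, and let $B$ be an abelian variety of dimension $b$, with $1\leq b\leq g+1$. Let $\M\subseteq\M_g$ be an irreducible subvariety of dimension $m\geq 2g-1$, and assume that $m\geq 2g$ if $b=1$. For a very general $Y\in\M$, the following hold.
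\begin{enumerate}
\item\label{lower} $\gmin(JY\times B)\geq m+2b-1$.
\item\label{hyp} If $\M$ is the hyperelliptic locus and $B$ is isogenous to a hyperelliptic Jacobian, then $\gmin(JY\times B)=2g+2b-2$.
\item\label{gon} If $\M$ is the $k$-gonal locus, with $3\leq k\leq (g+2)/2$, and $B$ is an elliptic curve, then $\gmin(JY\times B)=2g+2k-4$.
\item\label{gen} If $\M=\M_g$, with $g\geq 3$, and $B$ is an elliptic curve, then $\gmin(JY\times B)=3g-2$.
\item\label{eq} If $2\leq b\leq g$ and equality holds in (\ref{lower}), then every curve that realizes the minimum is a double cover of a curve whose Jacobian is isogenous to $B$.
\end{enumerate}
\end{theorem}

By symmetry, item (\ref{hyp}) covers the product of two very general hyperelliptic Jacobians of any dimensions $g,b\geq 2$. The stronger hypothesis for $b=1$ cannot be dropped: for $g=2$ and $m=3$ the product is a threefold, so $\gmin=3$.

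The lower bound is proved by infinitesimal methods, in the tradition of \cite{CGT,P}. Its main step is Proposition \ref{covers}, which bounds the number of moduli of a factor of the Jacobian of a cover by half the degree of the ramification divisor. To prove it we combine Clifford's theorem with a linear version of Kneser's addition theorem, whose proof we take from \cite{HLX,MZ}. We also use the adjoint forms of A. Collino and Pirola \cite{CP}, and a variant of a lemma of E. Arbarello and M. Cornalba on the torsion of the normal sheaf \cite[Chapter XXI]{ACG}. In Section \ref{other} we replace $JY$ by other abelian varieties and list the cases we cannot treat.

\subsection*{Relation with abelian fourfolds}
Dimension four is the first in which $\gmin$ can exceed the dimension. A very general abelian fourfold has $\gmin=7$, by Pirola's bound and the Prym construction. Every abelian surface is isogenous to the Jacobian of a curve of genus two, because isogeny classes are dense in $\mathcal{A}_2$. Items (\ref{hyp}) and (\ref{gen}) therefore give the following values.

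\begin{corollary}\label{four}
If $B$ is any abelian surface and $A$ is a very general polarized abelian surface, then $\gmin(A\times B)=6$. If $E$ is any elliptic curve and $A$ is a very general polarized abelian threefold, then $\gmin(A\times E)=7$.
\end{corollary}

The first statement settles the case of two independently very general surfaces from \cite[Section 5]{JS}. It also applies when $B$ is a product of two elliptic curves.

\section{Proof of the main theorem}

We begin with the constructions, which reduce items (\ref{hyp}), (\ref{gon}) and (\ref{gen}) to item (\ref{lower}). For the classical results on curves used below we refer to \cite{ACGH,ACG}.

For non-zero subspaces $U_1,U_2\subseteq H^0(K_Y)$, Hopf's lemma says that the span $U_1U_2$ of their products has dimension at least $\dim U_1+\dim U_2-1$. It follows, as in \cite{CGT}, that $JY$ is simple in the situation of Theorem \ref{main}. Indeed, a splitting of the Jacobians over a finite cover of an open subset of $\M$ would give a decomposition $H^0(K_Y)=U_1\oplus U_2$ such that the Kodaira--Spencer classes annihilate $U_1U_2$. This would force $m\leq (3g-3)-(g-1)=2g-2$.

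\begin{lemma}\label{upper}
In the situation of items (\ref{hyp}), (\ref{gon}) and (\ref{gen}), we have $\gmin(JY\times B)\leq m+2b-1$.
\end{lemma}
\begin{proof}
Up to isogeny, $B=JX$ for a double cover $X\to\PP^1$. We will choose a map $Y\to\PP^1$ and let $C$ be the normalization of $Y\times_{\PP^1}X$. The curve $Y$ does not map onto $X$, since $JY$ is simple and $Y$ is very general. Hence $C$ is a connected double cover of $Y$. The forms coming from $Y$ are invariant and those coming from $X$ are anti-invariant, so $JC\to JY\times JX$ is surjective. It remains to bound the genus of $C$.

For item (\ref{hyp}), take the hyperelliptic map of $Y$, and arrange that the two double covers share three branch points. Then $C\to\PP^1$ is a $(\mathbb{Z}/2)^2$-cover with at most $2g+2b+1$ branch points, so $g(C)\leq 2g+2b-2$.

Now let $b=1$, and let $Y\to\PP^1$ have degree $k$. A ramified fiber of this map has at most $k-2$ points of odd multiplicity. So if $c$ of the four branch points of $X$ are branch points of $Y$, then $C\to Y$ has at most $4k-2c$ branch points, and
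$$g(C)\leq 2g-1+2k-c.$$
We can always arrange $c\geq 3$. Since the $k$-gonal locus has dimension $2g+2k-5$, this proves the lemma for item (\ref{gon}), and for item (\ref{gen}) when $g$ is even.

If $g$ is odd, we take $k=(g+3)/2$ and must arrange $c=4$. The pencils of degree $k$ on a general $Y$ have no base points and form a complete curve. Each has $3g+1$ branch points counted with multiplicity. At least $3g$ of them are distinct, because covers of $\PP^1$ with $N$ branch points have $N-3$ moduli. After a finite base change, the branch points are sections of a $\PP^1$-bundle over a complete curve $\Delta$. By the Riemann existence theorem, four of them have non-constant cross-ratio. In every fiber at least three of these four points are distinct, so their cross-ratio is everywhere defined. It gives a surjective morphism $\Delta\to\PP^1$, and thus attains the value prescribed by $X$.
\end{proof}

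We turn to the lower bound. The next two lemmas are linear algebra.

\begin{lemma}\label{products}
Let $Y$ be a curve of genus $g\geq 2$, put $H=H^0(K_Y)$, and let $U\subseteq H$ be a non-zero subspace of codimension $j$. Then $UH$ has codimension at most $\max\{0,2j-1\}$ in $HH$.
\end{lemma}
\begin{proof}
We may assume that $j\geq 1$. Put $u=g-j$. If $Y$ is hyperelliptic, then $\dim HH=2g-1$, and Hopf's lemma bounds the codimension by $j$.

Otherwise, let $Z$ be the divisor of a general $\alpha\in H$. By the general position theorem, any $g-1$ points of $Z$ impose independent conditions on $H$. Since $\alpha\notin U$, there are $u$ points $x_i\in Z$ that impose independent conditions on $U$. Choose $g-2$ further points $y_l\in Z$, a form $\eta\in H$ whose zeros on $Z$ are exactly the $y_l$, and a form $v\in U$ with no zero on $Z$. The elements of $U\eta$ vanish at the $y_l$ and take arbitrary values at the $x_i$. Those of $vH$ take arbitrary values at the $y_l$. So the restriction of $UH$ to $Z$ has dimension at least $u+g-2$, and its kernel contains $U\alpha$. Thus $\dim UH\geq 2u+g-2=(3g-3)-(2j-1)$.
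\end{proof}

Let $\Sigma$ be a finite set and let $M=\bigoplus_{p\in\Sigma}M_p$ be a finite-dimensional vector space, regarded as a module over the algebra $\C^\Sigma$. A vector or a subspace has \emph{full support} if its projection to every summand is non-zero. The stabilizer $\{\lambda\in\C^\Sigma:\lambda W\subseteq W\}$ of a subspace $W\subseteq M$ is a subalgebra. It therefore consists of the functions that are constant on the members of a partition of $\Sigma$, which we call the \emph{parts} of $W$. The space $W$ is the direct sum of its projections to the parts.

\begin{lemma}[cf. \cite{HLX,MZ}]\label{kneser}
Let $L\subseteq\C^\Sigma$ and $V\subseteq M$ be subspaces of full support, and let $W=LV$ be the span of their products. If $L_i$, $V_i$ and $W_i$ are their projections to a part of $W$, then
$$\dim W_i\geq\dim L_i+\dim V_i-1.$$
\end{lemma}
\begin{proof}
Since $W_i=L_iV_i$, we may assume that there is only one part. After dividing $L$ by one of its invertible elements, we may also assume that $1\in L$.

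For $v\in V$ of full support, consider the transform
$$L'=\{\lambda\in L:\lambda v\in V\},\qquad V'=V+Lv.$$
We have $1\in L'$, $L'V'\subseteq LV$ and $\dim L'+\dim V'=\dim L+\dim V$. Apply the transform first with a given $v$, and then with other vectors for as long as the dimension of the first space can be decreased. Vectors of full support span the second space, so the process ends with a pair $(L_v,V_v)$ such that $L_vV_v=V_v$. Let $H_v$ be the algebra generated by $L_v$. Then $V_v$ is an $H_v$-module, and
$$Lv\subseteq V_v\subseteq W,\qquad \dim V_v+\dim H_v\geq\dim V+\dim L.$$
The algebra $\C^\Sigma$ has finitely many subalgebras. Hence one subalgebra $H$ occurs as $H_v$ for a set of vectors $v$ that spans $V$. The corresponding spaces $V_v$ add up to $W$, so $H$ stabilizes $W$. Therefore $H=\C$, and the inequality follows.
\end{proof}

From now on, $\mathcal{C}\to S$ is a family of curves of genus $h\geq 2$ over a smooth irreducible variety, with a section and with relative Jacobian $\mathcal{J}$. To \emph{shrink} $S$ means to replace it by a variety \'etale over it. We fix a general point $t\in S$, and write $C$ for the fiber over it and $T=T_tS$. For $s\in T$, we denote by $\kappa(s)\in H^1(T_C)$ the Kodaira--Spencer class, and by
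$$\theta_s\colon H^0(K_C)\to H^1(\OO_C)$$
the cup product with $\kappa(s)$.

\begin{lemma}\label{rigid}
Assume that $\kappa$ is injective. Let $\mathcal{J}\to\mathcal{Q}$ be a surjective homomorphism of abelian schemes such that $C\to Q$ is birational onto its image. Let $D$ be the base divisor of the space of forms on $C$ pulled back from $Q$. Then the composition $T\to H^1(T_C)\to H^1(T_C(D))$ is injective.
\end{lemma}
\begin{proof}
Otherwise the kernels form a non-zero subbundle of the tangent bundle over an open subset of $S$. Let $\Delta$ be a small integral disc, with coordinate $\tau$, of a nowhere vanishing local section of this subbundle. The forms coming from $Q$ vanish on $D$, so $\theta_{\partial/\partial\tau}$ kills them. Hence $\mathcal{Q}$ is constant over $\Delta$, and we obtain a map $F\colon\mathcal{C}|_\Delta\to Q$.

On each fiber there is an exact sequence of vector bundles
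$$0\to T_C(D)\to T_0Q\otimes\OO_C\to N\to 0,$$
where $T_C(D)$ has negative degree because $\dim Q\geq 2$. The derivative of $F$ in $\tau$ defines a section of $N$. Its coboundary is, up to sign, the image of the Kodaira--Spencer class, which is zero. The section is therefore the image of a unique vector $v(\tau)\in T_0Q$. After translating $F$ by $-\int v(\tau)\,d\tau$, we obtain a map of rank one. So all the curves over $\Delta$ have the same image, and they are isomorphic to its normalization. This contradicts the injectivity of $\kappa$.
\end{proof}

Now suppose we are given a surjective homomorphism $\mathcal{J}\to\mathcal{A}$ of abelian schemes. Let $\mathcal{Q}$ be the quotient of $\mathcal{J}$ by the image of the dual homomorphism. Then $H^1(C)=H^1(A)\oplus H^1(Q)$ is an orthogonal decomposition of variations of rational Hodge structure. Write $H^0(K_C)=V\oplus V'$, where $V$ and $V'$ are the spaces of forms coming from $A$ and from $Q$. The maps $\theta_s$ respect the decomposition, so for the Serre pairing we have
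\begin{equation}\label{orth}
\langle\theta_s\alpha,\alpha'\rangle=0\qquad\text{for } s\in T,\ \alpha\in V,\ \alpha'\in V'.
\end{equation}
We say that $\mathcal{A}$ has \emph{maximal variation} if $\theta_sV\neq 0$ for every non-zero $s\in T$. This holds when the moduli map of $\mathcal{A}$ is generically finite, and it implies that $\kappa$ is injective.

\begin{proposition}\label{covers}
Let $C_0$ be a fixed curve of genus $h_0\geq 1$, and let $\mathcal{C}\to C_0$ be a morphism that restricts to a cover $\pi\colon C\to C_0$ with ramification divisor $R$. If $\mathcal{A}$ has maximal variation and $C\to Q$ is birational onto its image, then
$$\dim S\leq\tfrac12\deg R.$$
\end{proposition}
\begin{proof}
We may assume that $\dim S\geq 1$, so that $\deg\pi\geq 2$. Write $R=\sum e_pp$. We shrink $S$ so that the ramification points form disjoint sections with constant indices. Since $t$ is general, a coincidence between branch points, or a linear equivalence between subdivisors of $R$, holds over all of $S$ if it holds at $t$.

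Choose a coordinate $z$ around each branch point, and take these coordinates with the same global differential $dz$ if $h_0=1$. Near $p$, the family of covers has the form $z=\beta_p+w^{e_p+1}$, where $\beta_p$ is a function on the base. Define $\lambda_s\in\C^{\Supp R}$ by $\lambda_s(p)=d\beta_p(s)$. Up to sign, $\kappa(s)$ is the coboundary of $(\lambda_s(p)\,\partial/\partial z)_p$ in the sequence
$$0\to T_C\to\pi^*T_{C_0}=T_C(R)\to T_C(R)|_R\to 0.$$
Consequently, up to a universal non-zero constant,
\begin{equation}\label{res}
\langle\theta_s\alpha,\alpha'\rangle=\sum_p\lambda_s(p)\operatorname{Res}_p\frac{\alpha\alpha'}{\pi^*dz}\qquad\text{for all }\alpha,\alpha'\in H^0(K_C).
\end{equation}
Put $\varepsilon=1$ if $h_0=1$ and $\varepsilon=0$ otherwise. Let $L$ be the span of the $\lambda_s$, together with the constant function $1$ if $\varepsilon=1$. In that case the constants have zero coboundary. Hence $\dim L=\dim S+\varepsilon$, and we must prove that
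\begin{equation}\label{goal}
\dim L\leq\tfrac12\deg R+\varepsilon.
\end{equation}

Abel's theorem gives relations on $L$. Let $u_p\in T_0JC_0$ be the image of $\partial/\partial z$ under the differential of the Abel--Jacobi map at $\pi(p)$. It is non-zero. For $0\leq D\leq R$, put
$$\sigma_D(\lambda)=\sum_p\mult_p(D)\,\lambda(p)\,u_p.$$
Then $\sigma_D(\lambda_s)$ is the derivative along $s$ of the class of $\pi_*D$. So $\sigma_D=\sigma_{D'}$ on $L$ whenever $D\sim D'$.

\smallskip
\emph{Step 1. The hyperelliptic case.} The divisor $R$ is the base divisor of a subsystem of $|K_C|$. If $C$ is hyperelliptic, it is therefore a sum of $\frac12\deg R$ members $D$ of the $g^1_2$. The corresponding maps $\sigma_D$ agree on $L$. They vanish on $L$ if $h_0\geq 2$, because $\pi_*D$ then belongs to the unique $g^1_2$ of $C_0$. In either case their common kernel has codimension at most $\varepsilon$ in $L$. The projection of this kernel to the support of each $D$ has dimension at most one, and (\ref{goal}) follows. From now on $C$ is not hyperelliptic.

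\smallskip
\emph{Step 2. Base points.} Let $R'$ be the sum of the points $p$ with $e_p=1$ at which all the forms of $V'$ vanish. Let $R''$ be the sum of the divisors $e_pp$ on which all the forms of $V$ vanish. These two divisors are disjoint, since $|K_C|$ has no base points.

We claim that no non-zero $\lambda\in L$ is supported on $R'$, or on $R''$. Write $\lambda=\lambda_s+c$, where $c$ is a constant and $c=0$ if $\varepsilon=0$. If $\lambda$ is supported on $R'$, then $\kappa(s)$ vanishes in $H^1(T_C(R'))$, so $s=0$ by Lemma \ref{rigid}. If $c\neq0$, then $R'=R$ is canonical and $\dim V'\leq1$, which contradicts the birationality of $C\to Q$. If $\lambda$ is supported on $R''$, then $\theta_sV=0$, so again $s=0$. If $c\neq 0$, then $R''=R$ and every $\theta_s$ kills $V$, which contradicts maximal variation. This proves the claim.

It follows that the elements of $L$ supported on $R'+R''$ form a space of dimension at most $\min\{\deg R',\deg R''\}$. Let $\Sigma$ be the set of points of $R-R'-R''$ at which $L$ does not vanish identically, and put $\bar L=L|_\Sigma$. Then
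\begin{equation}\label{base}
\dim L\leq\dim\bar L+\tfrac12\deg(R'+R'').
\end{equation}

\emph{Step 3. Kneser and Riemann--Roch.} For $p\in\Sigma$, put $M_p=H^0(K_C|_{e_pp})$. The residue in (\ref{res}) is a non-degenerate pairing on $M_p$. Both $\bar L$ and the image of $V$ in $\bigoplus M_p$ have full support. Let $W$ be their product. By (\ref{orth}) and (\ref{res}), $W$ is orthogonal to the image of $V'$, because the points outside $\Sigma$ contribute nothing to the sum.

For each part of $W$, let $D_i$ be the sum of the corresponding divisors $e_pp$, and denote projections to that part by the index $i$. Since $W_i\subseteq W$, it is orthogonal to $V'_i$. Lemma \ref{kneser} gives
\begin{equation}\label{part}
\dim L_i\leq\deg D_i+1-\dim V_i-\dim V_i'\leq h^0(D_i).
\end{equation}
The second inequality is Riemann--Roch, as $V_i+V_i'$ is the restriction of $H^0(K_C)$ to $D_i$. Note that $\deg D_i\geq 2$. Indeed, if $D_i$ were a single point, then $L_i$, $V_i$ and $V_i'$ would all be non-zero, against the first inequality.

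If some $D_i$ is canonical, then $D_i=R$ and $\varepsilon=1$, and (\ref{part}) is exactly (\ref{goal}). Otherwise Clifford's theorem gives $h^0(D_i)\leq\frac12(\deg D_i+1)$ for all $i$. Call $D_i$ \emph{exceptional} if $\dim L_i=\frac12(\deg D_i+1)$, and let $n$ be the number of exceptional divisors. By (\ref{base}),
\begin{equation}\label{count}
\dim L\leq\tfrac12\deg R+\tfrac n2-\dim\Big(\big(\textstyle\bigoplus_i L_i\big)/\bar L\Big).
\end{equation}
Since $\deg R$ is even, this proves (\ref{goal}) when $n\leq 2\varepsilon+1$.

\smallskip
\emph{Step 4. Exceptional divisors.} Assume that $n\geq 2\varepsilon+2$. An exceptional divisor $D$ defines a complete $g^r_{2r+1}$ with $r\geq 1$, which has no base points by Clifford's theorem. The other exceptional divisors have degree at least $3$, and $\deg K_C-\deg R\geq 4$ if $\varepsilon=0$. Hence $\deg D\leq 2h-9$, and in particular $h\geq 6$.

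If $|D|$ defined a birational map, Castelnuovo's bound would give $h\leq r+4$, that is, $\deg D\geq 2h-7$. So the map has odd degree at least $3$ onto its image, which forces $r=1$. A curve of genus at least $5$ that is not hyperelliptic has at most one $g^1_3$. Thus the exceptional divisors are linearly equivalent, and the corresponding maps $\sigma_{D_i}$ agree on $\bar L$.

Each of these maps is non-zero on the two-dimensional space $L_i$. If $h_0=1$, this holds because $1\in L_i$. If $h_0\geq 2$, let $G$ be the reduced image of $D_i$ in $C_0$. The elements of $L_i$ are pulled back from $\C^G$. By Riemann--Roch, the kernel of $\sigma_{D_i}$ on $\C^G$ has dimension $h^0(G)-1$, which is at most $1$ because $\deg G\leq3$.

Therefore $\bar L$ has codimension at least $n-1\geq n/2$ in $\bigoplus L_i$, and (\ref{count}) gives (\ref{goal}).
\end{proof}

Proposition \ref{covers} will handle the curves that are multiple covers of their image in $B$. The next result handles the remaining ones.

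\begin{proposition}\label{birational}
Assume that $\mathcal{A}$ is the Jacobian of a family of curves of genus $g\geq 2$, that it has maximal variation, and that $m=\dim S\geq 2g-1$. Let $\mathcal{Q}\to B\times S$ be a surjective homomorphism, where $B$ is a fixed abelian variety of dimension $b$. If $C\to B$ is birational onto its image, then $h\geq m+g+b$.
\end{proposition}
\begin{proof}
We have $b\geq 2$. Let $F\colon\mathcal{C}\to B$ be the induced map, let $V_B\subseteq V'$ be the space of forms coming from $B$, and let $D$ be its base divisor. For $\omega,\omega'\in V_B$ and $s\in T$, choose a local lift $\tilde s$ of $s$ along $C$, and consider the adjoint form
$$\alpha_s=\omega(dF\,\tilde s)\,\omega'-\omega'(dF\,\tilde s)\,\omega\in H^0(K_C-D).$$
It does not depend on the lift.

\smallskip
\emph{Step 1. The adjoint forms lie in $V'$.} Put $\Phi=F^*(\omega\wedge\omega')$. For local lifts of $s,s'\in T$, the \v Cech coboundary of the functions $\Phi(\tilde s,\tilde s')$ represents, up to sign, $\theta_s\alpha_{s'}-\theta_{s'}\alpha_s$. So this class is zero. If $\varphi(s)$ denotes the component of $\alpha_s$ in $V$, we obtain
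$$\theta_s\varphi(s')=\theta_{s'}\varphi(s).$$
Suppose that $U=\varphi(T)$ is non-zero, of codimension $j\leq g-1$ in $V=H^0(K_Y)$, where $A=JY$. Every $s\in\ker\varphi$ satisfies $\theta_sU=0$. By maximal variation, $\ker\varphi$ embeds in the dual of $VV/UV$, with the products taken on $Y$. Lemma \ref{products} gives
$$m\leq (g-j)+\max\{0,2j-1\}\leq 2g-2,$$
a contradiction. Hence $\alpha_s\in V'$.

\smallskip
\emph{Step 2. Restriction to a hyperplane section.} Take $\omega\in V_B$ general. Its divisor is $D+Z$, with $Z$ reduced and disjoint from $D$. The restriction $\lambda_s$ of $\omega(dF\,\tilde s)$ to $Z$ does not depend on the lift. Its coboundary in the sequence
$$0\to T_C(D)\xrightarrow{\ \omega\ }\OO_C\to\OO_Z\to 0$$
is, up to sign, the image of $\kappa(s)$. By Lemma \ref{rigid}, the span $L\subseteq\C^Z$ of $1$ and the $\lambda_s$ has dimension $m+1$. The space $V_B|_Z$ has dimension $b-1$ and full support. Put $W=L\cdot V_B|_Z$.

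We have $\alpha_s|_Z=\lambda_s\,\omega'|_Z$. By Step 1, every element of $W$ is therefore the restriction of a form in $V'\cap H^0(K_C-D)$. Since $\omega|_Z=0$, we get $\dim W\leq h-g-1$. It suffices to prove that
\begin{equation}\label{growth}
\dim W\geq\dim L+b-2.
\end{equation}
This is clear if $b=2$, so we assume that $b\geq 3$.

\smallskip
\emph{Step 3. The parts of $W$.} Let $\gamma\colon C\to\PP^{b-1}$ be the Gauss map, defined by $V_B$, and let $\Gamma$ be the normalization of its image. The image has degree $\delta\geq b-1$, and $Z$ is a union of $\delta$ fibers $G_1,\dots,G_\delta$ of $\gamma$.

Consider the triples $(x,y,\omega)$ with $x,y\in C\setminus D$, $\gamma(x)\neq\gamma(y)$, and $\omega\in V_B$ vanishing at $x$ and $y$. They form an irreducible variety of dimension $b$. The condition that $x$ and $y$ lie in the same part of the space $W$ attached to $\omega$ is constructible. So for a general $\omega$, it holds either for all such pairs in $Z$ or for none. In the first case $W$ has only one part, since $\delta\geq2$, and (\ref{growth}) follows from Lemma \ref{kneser}.

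In the second case each $G_l$ is a union of parts. Choose $\omega'\in V_B$ with no zero on $Z$. As $V_B|_{G_l}$ is one-dimensional,
$$W=\bigoplus_l (L|_{G_l})\cdot\omega'.$$
In particular, some $\alpha\in H^0(K_C-D)$ agrees with $\omega'$ on $G_1$ and vanishes on the other $G_l$. The function $\alpha/\omega$ has poles only on $G_1$. There its polar parts are those of $\omega'/\omega$, which is pulled back from $\Gamma$. Its trace is thus a function on $\Gamma$ with a single simple pole, so $\Gamma\cong\PP^1$.

Since $t$ is general, the fibers $G_l$ deform with $C$ and remain linearly equivalent. By Abel's theorem, the points $\sum_{x\in G_l}F(x)$ of $B$ remain equal. Differentiating, we find that $\sum_{x\in G_l}\lambda(x)$ is independent of $l$ for every $\lambda\in L$. These are $\delta-1$ independent conditions on $\bigoplus_l L|_{G_l}$, because $1\in L|_{G_l}$. Hence $\dim W\geq\dim L+\delta-1$, and (\ref{growth}) follows.
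\end{proof}

We can now prove items (\ref{lower}) and (\ref{eq}) of Theorem \ref{main}.

Let $Y\in\M$ be very general, and suppose that the Jacobian of a curve of genus $h$ surjects onto $JY\times B$. The data consisting of $Y$, the curve and the homomorphism are parametrized by countably many varieties, and ours belongs to one that dominates $\M$. Passing to a subvariety, we obtain a family $\mathcal{C}\to S$, a generically finite dominant map $S\to\M$, and a surjection $\mathcal{J}\to\mathcal{A}\times B$, where $\mathcal{A}$ is the family of the Jacobians $JY$. We have $\dim S=m$, and $\mathcal{A}$ has maximal variation by the Torelli theorem.

A very general fiber of $\mathcal{A}$ is simple and is not an isogeny factor of $B$. Hence $\mathcal{J}\to B$ factors through $\mathcal{Q}$. Let $C_1$ and $C_0$ be the normalizations of the images of $C$ in $Q$ and in $B$. We get covers
$$C\to C_1\to C_0,$$
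which vary in families after shrinking $S$. Their genera satisfy $h_1\geq h-g$ and $h_0\geq b$. If $b=1$, then $C_0=B$.

Let $m_0$ be the number of moduli of $C_0$. The Kodaira--Spencer classes of $C_0$ kill the forms coming from $B$. By Lemma \ref{products} and the Torelli theorem,
\begin{equation}\label{m0}
m_0\leq\max\{0,\,2(h_0-b)-1\}.
\end{equation}
Restricting to a general fiber of the moduli map of $C_0$ and shrinking, we obtain a base $S'$ of dimension $m-m_0$ over which $C_0$ is constant. There are three cases.

\smallskip
\emph{Case 1: $\deg(C\to C_1)\geq 2$.} By the Hurwitz formula for each of the two covers, the number of branch points of $C\to C_0$ is at most
$$\big(2h-2-2(2h_1-2)\big)+(2h_1-2h_0)\leq 2g-2h_0+2.$$
This number bounds $\dim S'$. If $b\geq 2$, then (\ref{m0}) gives $m\leq 2g-2b+2\leq 2g-2$. If $b=1$, translations of $B$ remove one parameter, and $m\leq 2g-1$. Both conclusions contradict the hypotheses, so this case does not occur.

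\smallskip
\emph{Case 2: $C=C_1$ and $d=\deg(C\to C_0)\geq 2$.} Proposition \ref{covers}, applied over $S'$, gives $m-m_0\leq h-1-d(h_0-1)$. By (\ref{m0}),
$$h\geq m+1+d(h_0-1)-m_0\geq m+2b-1.$$
If $b\geq 2$, equality forces $h_0=b$ and $d=2$.

\smallskip
\emph{Case 3: $C=C_0$.} Proposition \ref{birational} gives $h\geq m+g+b\geq m+2b-1$, and the last inequality is strict if $b\leq g$.

\smallskip
This proves item (\ref{lower}). For item (\ref{eq}), we stratify the parameter varieties beforehand so that $d$ and $h_0$ are constant on each of them. The conclusion $d=2$, $h_0=b$ then holds for the given curve, and $JC_0\to B$ is an isogeny. Together with Lemma \ref{upper}, this proves Theorem \ref{main}. \qed

\begin{example}
We make the case $g=b=2$ explicit. Up to isogeny, the two surfaces of Corollary \ref{four} are the Jacobians of the curves
$$y^2=x(x-1)p(x)\qquad\text{and}\qquad z^2=x(x-1)q(x),$$
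where $p$ and $q$ are cubic polynomials and $x(x-1)pq$ has distinct roots. The two equations together define a $(\mathbb{Z}/2)^2$-cover of $\PP^1$ with nine branch points. It has genus six, and its Jacobian is isogenous to the product of the two surfaces and the Jacobian of $w^2=p(x)q(x)$. By item (\ref{eq}), when both surfaces are very general, every curve of genus six that generates their product is, like this one, a double cover of a curve of genus two in two ways.
\end{example}

\subsection{Other simple factors.}\label{other} When $B$ is an elliptic curve, the moving factor does not have to be a Jacobian.

\begin{proposition}\label{elliptic}
Let $E$ be an elliptic curve, and let $\mathcal{N}\subseteq\mathcal{A}_n$ be an irreducible subvariety of dimension $m\geq 2n$ whose very general member is simple. Then $\gmin(A\times E)\geq m+1$ for a very general $A\in\mathcal{N}$.
\end{proposition}
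\begin{proof}
We repeat the argument above with $n$ in place of $g$. Case 3 cannot occur for $b=1$. Cases 1 and 2 use only that $\mathcal{A}$ has maximal variation and that its very general fiber is simple.
\end{proof}

For $\mathcal{N}=\mathcal{A}_n$ with $n\geq 3$, this gives $\gmin(A\times E)>n(n+1)/2$. So Pirola's bound for a very general abelian variety of dimension $n+1$ already holds for these products.

Our results leave several natural products undetermined. For four very general elliptic curves the construction of Lemma \ref{upper} gives $\gmin\leq 6$, and we do not know whether equality holds. For a very general hyperelliptic curve $Y$ of genus $g\geq 3$ it gives $\gmin(JY\times E)\leq 2g$, but our count of branch points misses the exclusion of Case 1 by one parameter. Finally, for two very general curves of large genus, is the least genus for the product of their Jacobians attained by a curve that dominates both?

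\end{document}
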